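\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Quest}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Rationally connected varieties with no Fano type model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In every dimension $\geqslant 3$, Krylov constructed rationally connected varieties that have only one Mori fiber space model and are not birational to any variety of Fano type. We give a short proof of both statements for the same varieties. Apart from textbook facts it needs only inversion of adjunction on a smooth variety. It uses neither the minimal model program nor any earlier rigidity theorem.
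\end{abstract}

\section{Introduction}

A normal projective variety $Y$ is of \emph{Fano type} if it carries a klt pair $(Y,\Delta)$ with $\Delta\geqslant0$ and $-(K_Y+\Delta)$ ample. Such varieties are rationally connected \cite{Zh}. Cascini and Gongyo asked about a birational converse.

\begin{Quest}[{\cite[Question~5.2]{CG}}]\label{Q1}
Does every rationally connected variety have a birational model of Fano type?
\end{Quest}

Krylov \cite{Kr} answered this negatively in all dimensions $\geqslant3$ by the following two theorems. We reprove both.

\begin{Th}\label{TechTh}
Let $U$ be one of the following varieties.
\begin{enumerate}[(i)]
\item The double cover $V$ of $\PP^M\times\PP^1$ whose branch divisor $W$ is general of bidegree $(2M,2l)$, where $M\geqslant3$ and $l\geqslant3$.
\item The hypersurface $X$ with equation
\[
w^2+z^3+(u^{12}+v^{12})M_4(x,y)z+R_{18}(u,v)x^2y^2(x-y)^2=0
\]
in the toric $\PP(1,1,2,3)$-bundle over $\PP^1_{u:v}$ with weights
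\[
\left(\begin{array}{cccccc}
u&v&x&y&z&w\\
0&0&1&1&2&3\\
1&1&-3&-3&0&0\end{array}\right),
\]
where the forms $M_4$ and $R_{18}$, of degrees $4$ and $18$, are general.
\end{enumerate}
If $Y$ is the total space of a Mori fiber space, then any birational map $U\dashrightarrow Y$ is an isomorphism.
\end{Th}

\begin{Th}\label{MainTh}
The varieties $V$ and $X$ are rationally connected, and neither has a birational model of Fano type.
\end{Th}

The proof in \cite{Kr} has four substantial inputs:
\begin{itemize}
\item Pukhlikov's theorems on divisors in smooth and nodal double spaces (see \cite{Pu05}), together with the factoriality of these spaces;
\item Rams's defect formula \cite{Ra}, whose hypotheses are checked by toric vanishing theorems;
\item Cheltsov's theorem on fiberwise maps \cite[Theorem~1.5]{Ch09};
\item the minimal model program \cite{BCHM}.
\end{itemize}
Later examples rely on comparable results. Koll\'ar's conic bundles \cite{Ko17} use the minimal model program and Sarkisov's rigidity theorem. The hypersurfaces of Fontanari and Martinelli \cite{FM} use \cite{Pu15} and \cite{Ch09}.

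We avoid all four inputs by three observations. First, away from the ramification divisor, a divisor on a double space is no more singular than its image in $\PP^M$. That image is controlled by one blow up of a plane (Lemma~\ref{Plane}). Since the ramification divisor is ample, centers of positive dimension on a general fiber need no separate study. No classification of the singular fibers is needed either. Second, the equation of $X$ is linear in $R_{18}$, so Bertini's theorem gives the rank of its class group (Proposition~\ref{ClX}). Third, the Noether--Fano argument can be applied directly to an arbitrary pair $(Y,\Delta)$. One computation then yields both theorems (Proposition~\ref{NF}).

The framework is not new. Conditions (L) and (M) below, inversion of adjunction along a fiber, and the use of the tangent section at a ramification point are due to Pukhlikov \cite{Pu05,Pu15}. Finite projections are used to bound singularities in \cite{Pu02}. The bound $2/d$ for plane curves in Lemma~\ref{Plane} is Cheltsov's \cite[Theorem~4.1]{Ch01}, and Lemma~\ref{Node} is Corti's \cite[proof of Theorem~3.10]{Co00}. Proposition~\ref{NF} is a variant of the classical argument in \cite{Co95}. The analysis of cusps and multiplicities on the fibers of $X$ follows \cite{Kr}. Whatever we need from these works is proved here.

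\section{Preliminaries}

We work over $\CC$, and ``general'' refers to a dense Zariski open set. A Mori fiber space $g\colon Y\to Y_0$ is a contraction of normal projective varieties such that $Y$ is terminal and $\QQ$-factorial, $\dim Y_0<\dim Y$, the divisor $-K_Y$ is $g$-ample, and $\rho(Y)=\rho(Y_0)+1$.

We write $a(E,U,D)$ for the discrepancy of a divisor $E$ over $U$, as in \cite{KM}, and abbreviate log canonical to lc. For a mobile linear system $\cM$ we put $a(E,U,\lambda\cM)=a(E,U,D)$, where $D$ is $\lambda$ times a general member of $\cM$. A pair is \emph{canonical} if all exceptional divisors have discrepancy $\geqslant0$.

Let $S$ be a smooth variety, $P\in S$ a point, and $D$ an effective $\QQ$-divisor. We use the following standard facts.
\begin{enumerate}[(F1)]
\item If $\mult_PD\leqslant1$, then $(S,D)$ is canonical and lc near $P$ \cite[\S3]{Ko97}.
\item The divisors $D$ for which $(S,D)$ is lc at $P$ form a convex set.
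\item (Inversion of adjunction, \cite[Theorem~5.50]{KM}.) Let $T\ni P$ be a prime divisor which is not a component of $D$ and is log terminal at $P$, for instance smooth. If $(T,D|_T)$ is lc at $P$, then so is $(S,D+T)$.
\item Let $T$ be an effective Cartier divisor such that $(S,D+T)$ is lc at $P$. If the center of $E$ passes through $P$ and lies in $T$, then
\[
a(E,S,D)\geqslant-1+\ord_ET\geqslant0.
\]
\end{enumerate}

\begin{Lemma}\label{Ruled}
Let $S\to\PP^1$ be a $\PP^1$-bundle and $B$ an effective $\QQ$-divisor on $S$. Assume that every fiber $L$ satisfies $B\cdot L\leqslant1$ and has coefficient at most $1$ in $B$. Then $(S,B)$ is lc.
\end{Lemma}
\begin{proof}
Given a fiber $L$, write $B=aL+B'$, where $B'$ does not contain $L$. The divisor $B'|_L$ has degree at most $1$, so $(S,L+B')$ is lc along $L$ by (F3). Finally, $B\leqslant L+B'$.
\end{proof}

\begin{Lemma}\label{Node}
Let $P$ be an ordinary double point of a threefold $U$, and let $E_P$ be the exceptional divisor of its blow up $\beta\colon U^+\to U$. Let $D$ be an effective $\QQ$-Cartier divisor with $m=\ord_{E_P}D\leqslant1$. Then $a(E,U,D)\geqslant0$ for every $E$ with center $P$.
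\end{Lemma}
\begin{proof}
The proper transform $D^+$ satisfies
\[
K_{U^+}+D^+=\beta^*(K_U+D)+(1-m)E_P,
\]
which settles the case $E=E_P$. The restriction of $D^+$ to $E_P\cong\PP^1\times\PP^1$ has bidegree $(m,m)$. By Lemma~\ref{Ruled} and (F3), the pair $(U^+,D^++E_P)$ is lc along $E_P$. For $E\neq E_P$ we get $a(E,U,D)\geqslant a(E,U^+,D^+)\geqslant0$ from (F4).
\end{proof}

\begin{Def}
A \emph{Fano fibration} is a Mori fiber space $\pi\colon U\to\PP^1$ with $\Cl(U)\otimes\QQ=\QQ K_U\oplus\QQ F$, where $F$ is a fiber. It has \emph{property} (C) if $(U,\lambda\cM)$ is canonical whenever $\cM$ is mobile, $\lambda\in\QQ_{>0}$, and $K_U+\lambda\cM\sim_\QQ sF$ for some $s\in\QQ$.
\end{Def}

Property (C) can be checked on the fibers. We write $K_F=K_U|_F$ and regard divisors on $F$ as cycles.

\begin{Prop}\label{Fibers}
Let $\pi\colon U\to\PP^1$ be a Fano fibration with integral fibers, where $U$ is smooth or is a threefold with only ordinary double points. Then $\pi$ has property {\rm(C)} provided that the following conditions hold.
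\begin{itemize}
\item[\rm(L)] For every fiber $F$ and every effective $D\sim_\QQ-K_F$, the pair $(F,D)$ is lc at the smooth points of $F$.
\item[\rm(M)] For a general fiber $F$ and every mobile system $\mathcal N$ on $F$ with $\lambda\mathcal N\sim_\QQ-K_F$, the pair $(F,\lambda\mathcal N)$ is canonical.
\item[\rm(S)] Through each singular point $P$ of a fiber $F$ there passes an effective $1$-cycle $\Gamma\subset F$ with $-K_F\cdot\Gamma\leqslant\mult_P\Gamma$. It can be chosen to have no component in any given proper closed subset of $F$.
\end{itemize}
\end{Prop}
\begin{proof}
Suppose that $K_U+\lambda\cM\sim_\QQ sF$ and $a(E,U,\lambda\cM)<0$. Let $Z$ be the center of $E$. If $Z$ dominates $\PP^1$, take a log resolution of $\cM$ on which $E$ appears and restrict it to a general fiber $F$. The system $\cM|_F$ is mobile, and $E$ cuts out a divisor with the same negative discrepancy for $(F,\lambda\cM|_F)$. This contradicts (M).

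So $Z$ lies in a fiber $F$. Let $P$ be a general point of $Z$ and let $D$ be $\lambda$ times a general member of $\cM$. Then $D$ does not contain $F$. If $F$ is smooth at $P$, then so is $U$, and (L), (F3) and (F4) give $a(E,U,D)\geqslant0$, a contradiction.

If $F$ is singular at $P$, blow up $P\in U$ and let $m$ be the order of $D$ along the exceptional divisor. Choose $\Gamma$ as in (S) with no component in $D$. The proper transforms satisfy
\[
0\leqslant D^+\cdot\Gamma^+=-K_F\cdot\Gamma-m\mult_P\Gamma,
\]
so $m\leqslant1$. Either $U$ is smooth at $P$ and (F1) applies, or $Z=\{P\}$ is an ordinary double point and Lemma~\ref{Node} applies. Again $a(E,U,D)\geqslant0$.
\end{proof}

\begin{Prop}[Noether--Fano argument]\label{NF}
Let $\pi\colon U\to\PP^1$ be a Fano fibration with property {\rm(C)} such that $-K_U$ is not pseudo-effective. Let $\chi\colon U\dashrightarrow Y$ be a birational map to a normal projective variety, resolved by $\varphi\colon\widetilde U\to U$ and $\psi\colon\widetilde U\to Y$ with $\widetilde U$ smooth and projective.
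\begin{enumerate}[(i)]
\item Let $\Delta$ be an effective $\QQ$-divisor on $Y$ with $K_Y+\Delta$ $\QQ$-Cartier. Write $K_{\widetilde U}+\widetilde\Delta=\psi^*(K_Y+\Delta)$ with $\psi_*\widetilde\Delta=\Delta$. Then $\varphi_*\widetilde\Delta$ is effective.
\item If $g\colon Y\to Y_0$ is a Mori fiber space, then $\chi$ is an isomorphism.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $A\not\sim0$ be a base point free Cartier divisor on $Y$. The system $\cM=\varphi_*\psi^*|A|$ is mobile, and $\cM\sim_\QQ-nK_U+bF$ with $n\geqslant0$. Suppose that $n>0$, and put $\lambda=1/n$ and $s=b/n$. Then $s>0$, because $-K_U\sim_\QQ\lambda\cM-sF$ is not pseudo-effective. Property (C) gives
\begin{equation}\label{eqNF}
K_{\widetilde U}+\lambda\psi^*A\sim_\QQ s\varphi^*F+G,
\end{equation}
where $G$ is effective and $\varphi$-exceptional.

(i) Take $A$ very ample. Then $\cM$ is big, so $n>0$. By \eqref{eqNF},
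\[
N:=s\varphi^*F+G+\widetilde\Delta\sim_\QQ\psi^*(K_Y+\Delta+\lambda A).
\]
A divisor $\QQ$-linearly equivalent to a pullback under $\psi$ is the pullback of its own pushforward. Since $\psi_*N=\psi_*(s\varphi^*F+G)+\Delta$ is effective, so is $N$. Hence $\varphi_*N=sF+\varphi_*\widetilde\Delta$ is effective. Choosing the fiber $F$ to share no component with $\varphi_*\widetilde\Delta$, we get the claim.

(ii) Apply (i) with $\Delta=0$. As $Y$ is terminal, each $\psi$-exceptional divisor has negative coefficient in $\widetilde\Delta$, so it is $\varphi$-exceptional. Counting exceptional divisors gives $\rho(Y)\geqslant\rho(U)=2$, with equality only if $\chi$ is an isomorphism in codimension one. In particular $\dim Y_0>0$.

Now let $A$ be the pullback of a very ample divisor on $Y_0$. If $n>0$, then \eqref{eqNF} makes $K_Y+\lambda A$ $\QQ$-linearly equivalent to an effective divisor. This is impossible, since it is anti-ample on the fibers of $g$. Thus $\cM\sim_\QQ bF$, so the map $g\circ\chi$ defined by $\cM$ contracts a general fiber of $\pi$ to a point. It follows that $Y_0$ is a curve, $\rho(Y)=2$, and $\chi$ is an isomorphism in codimension one. For $k\gg0$ it takes the ample class $-K_U+kbF$ to the ample class $-K_Y+kA$. Therefore it is an isomorphism.
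\end{proof}

\section{The example in dimension $\geqslant4$}

Let $\sigma\colon V\to\PP^M\times\PP^1$ be the double cover and $\pi\colon V\to\PP^1$ the projection. The branch divisor $W=\{f=0\}$ is smooth of dimension $M\geqslant3$, and it embeds as an ample divisor in both $V$ and $\PP^M\times\PP^1$. By the Lefschetz theorem, $\sigma^*$ is an isomorphism of Picard groups. We have $-K_V=\sigma^*\cO(1,2-l)$, so $\pi$ is a Fano fibration. The class $-K_V$ is negative on the fibers of $V\to\PP^M$, so it is not pseudo-effective.

\begin{Lemma}\label{General}
Let $f$ be general. For every $t\in\PP^1$ and every hyperplane $\Pi\subset\PP^M$, the form $h=f|_{\Pi\times t}$ has the following properties.
\begin{enumerate}[(i)]
\item It is not a square. Hence $\sigma^{-1}(\Pi\times t)$ and $\pi^{-1}(t)$ are integral.
\item It vanishes to order at most $2$ at every point, except that for $M=3$ the curve $h=0$ may have ordinary triple points.
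\end{enumerate}
\end{Lemma}
\begin{proof}
For fixed $(t,\Pi)$, the linear map $f\mapsto h$ is onto the space of forms of degree $2M$ on $\Pi$. Restriction to a plane in $\Pi$ shows that the squares have codimension at least
\[
\binom{2M+2}{2}-\binom{M+2}{2}=\frac{3M(M+1)}2.
\]
The pairs $(t,\Pi)$ depend on only $M+1$ parameters, which proves (i).

The triples $(t,\Pi,p)$ with $p\in\Pi$ depend on $2M$ parameters. Vanishing to order $\geqslant3$ at $p$ imposes $M(M+1)/2$ conditions, which is more than $2M$ if $M\geqslant4$. For $M=3$ both numbers equal $6$, and a repeated factor in the cubic term is a seventh condition.
\end{proof}

\begin{Lemma}\label{Plane}
Let $d\geqslant2$ and let $\Sigma\subset\PP^M$ be a reduced hypersurface of degree $e\leqslant d$. If $\Pi$ is a general hyperplane through a point $p$, then $(\PP^M,\frac2d\Sigma+\Pi)$ is lc at $p$.
\end{Lemma}
\begin{proof}
Let $\Lambda\subset\Pi$ be a general plane through $p$. The curve $C=\Sigma|_\Lambda$ is reduced by Bertini's theorem. Applying (F3) $M-2$ times, we see that it suffices to show that $(\Lambda,\frac2dC)$ is lc at $p$. Put $m=\mult_pC$. By (F1) we may assume that $2m>d$.

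The blow up of $p\in\Lambda$ is a $\PP^1$-bundle over $\PP^1$. Let $L$ be a fiber and $E$ the exceptional curve. The log pullback of $\frac2dC$ is the effective divisor $B=\frac2dC^++(\frac{2m}d-1)E$. Fibers have coefficient at most $\frac2d\leqslant1$ in $B$, and
\[
B\cdot L=\frac{2(e-m)}d+\frac{2m}d-1\leqslant1.
\]
Now apply Lemma~\ref{Ruled}.
\end{proof}

\begin{Prop}\label{CV}
The fibration $\pi\colon V\to\PP^1$ has property {\rm(C)}.
\end{Prop}
\begin{proof}
We check the conditions of Proposition~\ref{Fibers}. Fix a fiber $F$. It is a double cover $\sigma\colon F\to\PP^M$ with equation $y^2=f_t$, and $H=-K_F=\sigma^*\cO(1)$. For a prime divisor $B\subset F$ put
\[
\deg B=H^{M-1}\cdot B=\deg\sigma_*B.
\]
By Lemma~\ref{General}(i), $B$ cannot map birationally onto a hyperplane, so $\deg B\geqslant2$. An effective divisor $D\sim_\QQ H$ has degree $2$. It is therefore a convex combination of the divisors $\frac2{\deg B}B$, where $B$ runs over its components. Let $P\in F$ and $p=\sigma(P)$.

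\emph{Unramified points.} Here $\sigma$ is \'etale at $P$. The reduced hypersurface $\Sigma=\sigma(B)$ has degree at most $\deg B$, and $B\leqslant\sigma^*\Sigma$. By Lemma~\ref{Plane} with $d=\deg B$, and by (F2),
\begin{equation}\label{eqU}
(F,D+\sigma^*\Pi)\ \text{ is lc at $P$ for a general hyperplane $\Pi\ni p$.}
\end{equation}
In particular (L) holds at $P$.

\emph{Ramified points.} Let $\ell\ni p$ be a line such that $f_t|_\ell$ vanishes to order at least $2$ at $p$. The curve $\Gamma=\sigma^{-1}(\ell)$, given by $y^2=f_t|_\ell$, satisfies
\[
H\cdot\Gamma=2=\mult_P\Gamma.
\]
If $F$ is singular at $P$, every line through $p$ qualifies. This proves (S).

If $F$ is smooth at $P$, these lines sweep out the tangent hyperplane $\Pi_p$ to $\{f_t=0\}$. Put $T=\sigma^*\Pi_p$, a prime divisor of degree $2$. A prime divisor $B\neq T$ meets a general such $\Gamma$ in a finite set. Since $\Gamma$ is cut out by $M-1$ members of $|H|$, we obtain
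\begin{equation}\label{eqR}
\deg B=B\cdot\Gamma\geqslant2\mult_PB\qquad(B\neq T).
\end{equation}
By (F1) and (F2), condition (L) at $P$ follows once $(F,T)$ is lc at $P$.

Choose affine coordinates at $p$ with $\Pi_p=\{x_1=0\}$. Then $y,x_2,\dots,x_M$ are local coordinates on $F$. In them $T$ has equation $y^2=h(x_2,\dots,x_M)$, where $h=f_t|_{\Pi_p}$ has order at least $2$. If the order is $2$, a general plane containing the $y$-axis cuts $T$ in a node, so $(F,T)$ is lc at $P$ by repeated use of (F3). Otherwise Lemma~\ref{General}(ii) shows that $T$ is a surface with a Du Val point of type $D_4$, and (F3) applies to $T$ itself. This proves (L).

\emph{Condition} (M). Let $F$ be smooth, let $E$ be an exceptional divisor over $F$ with center $Z$, and let $D$ be $\lambda$ times a general member of $\mathcal N$. Suppose that $Z$ contains a ramified point $P$. As $\mathcal N$ is mobile, $D$ does not contain the corresponding divisor $T$. So $\mult_PD\leqslant1$ by \eqref{eqR}, and $a(E,F,D)\geqslant0$ by (F1). Otherwise $Z$ misses the ramification divisor, which is ample. Then $Z$ is a single unramified point, and $a(E,F,D)\geqslant0$ by \eqref{eqU} and (F4).
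\end{proof}

\begin{proof}[Proof of Theorem~\ref{TechTh}(i)]
Combine Proposition~\ref{CV} with Proposition~\ref{NF}(ii).
\end{proof}

\section{The example in dimension 3}

Put $A_{12}=u^{12}+v^{12}$ and $N_3=xy(x-y)$, so that $X$ is given by
\[
w^2+z^3+A_{12}M_4z+R_{18}N_3^2=0.
\]
By generality, neither $A_{12}R_{18}$ nor $M_4N_3$ has a repeated factor. The fibers of the projection $\pi\colon X\to\PP^1$ are integral sextics $F\subset\PP(1,1,2,3)$. They miss the singular points of $\PP(1,1,2,3)$ and are smooth at $x=y=0$. We have $-K_F=\cO_F(1)$ and $K_F^2=1$.

\begin{Lemma}\label{SingX}
\begin{enumerate}[(i)]
\item Every curve $C\in|\cO_F(1)|$ is integral. At a smooth point of $F$ it is smooth or nodal.
\item All singular points of $X$ are ordinary double points.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The curve $C$ is a Weierstrass cubic $w^2+z^3+\alpha z+\beta=0$, where $\alpha$ and $\beta$ are values of $A_{12}M_4$ and $R_{18}N_3^2$. It is integral. It is at worst nodal unless $\alpha=\beta=0$, when it has a cusp at $z=w=0$. In that case either $R_{18}=M_4=0$ or $A_{12}=N_3=0$ on $C$. The equation of $F$ is then $w^2+z^3+cM_4z$ or $w^2+z^3+cN_3^2$ respectively, with $c$ constant. It vanishes to order $2$ at the cusp, so $F$ is singular there.

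(ii) As $R_{18}$ is general, Bertini's theorem shows that a singular point $P$ of $X$ lies on $N_3=0$. Since $(x,y)\neq0$ at $P$, we have $M_4\neq0$ there. The equation and its derivatives in $w$ and $z$ give
\[
w=z^3+A_{12}M_4z=3z^2+A_{12}M_4=0,
\]
so $z=A_{12}=0$ at $P$. Hence $w,z,A_{12},N_3$ are local coordinates in an affine chart of the bundle. The quadratic part of the equation is $w^2+cA_{12}z+c'N_3^2$ with $cc'\neq0$, which is nondegenerate.
\end{proof}

\begin{Prop}\label{ClX}
We have $\Cl(X)\otimes\QQ=\QQ K_X\oplus\QQ F$. Hence $X$ is $\QQ$-factorial and $\pi$ is a Fano fibration.
\end{Prop}
\begin{proof}
The fibers of $\pi$ are integral, so it suffices to show that the fiber over the generic point of $\PP^1$ has Picard rank $1$.

In a smooth family of del Pezzo surfaces of degree $1$ over a smooth irreducible base, the monodromy group acting on the Picard lattice is finite. The Picard rank of the fiber over the generic point equals the rank of the invariant sublattice. By generic topological triviality, the monodromy of $\pi$ is constant on a dense open set of pairs $(M_4,R_{18})$. So we may fix a general $M_4$ and vary only $R_{18}$.

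Consider the two-parameter family
\[
w^2+z^3+(t^{12}+1)M_4z+rN_3^2=0,\qquad(t,r)\in\mathbb A^2.
\]
It is smooth over a dense open set $\Omega\subset\mathbb A^2$, because a general fiber of $\pi$ is smooth. Where $N_3\neq0$ we can set $y=1$ and solve for $r$. This part of the total space is thus open in $\mathbb A^4_{t,x,z,w}$ and has trivial class group. So the Picard group of the fiber over the generic point of $\Omega$ is generated by the curves $x=0$, $y=0$ and $x=y$. Each is integral and anticanonical, so this group has rank $1$.

Let $\Omega'\to\Omega$ be the connected finite \'etale cover defined by the kernel of the monodromy. Bertini's irreducibility theorem \cite[Theorem~3.3.1]{La} states that if an irreducible variety maps to a projective space with image of dimension $\geqslant2$, then the preimage of a general hyperplane is irreducible. Apply it to the map of $\Omega'$ given by $(r:1:t:\dots:t^{18})$. It shows that the curve $r=R_{18}(t,1)$ has irreducible preimage in $\Omega'$. Hence restricting the family to this curve does not change the monodromy group. The restricted family is $\pi$ over an open subset of $\PP^1$, which proves the claim.
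\end{proof}

\begin{Lemma}\label{KX}
The class $-K_X$ is not pseudo-effective.
\end{Lemma}
\begin{proof}
By adjunction $-K_X$ has bidegree $(7,-4)-(6,0)=(1,-4)$. Thus $-K_X\sim D_y-F$, where $D_y=\{y=0\}$. The curves $\{x=cy,\ z=c'u^6y^2\}$ with $c,c'\in\CC$ sweep out a dense subset of $X$. They miss $D_y$ and are double covers of $\PP^1$, so $-K_X$ has degree $-2$ on them.
\end{proof}

\begin{Prop}\label{CX}
The fibration $\pi\colon X\to\PP^1$ has property {\rm(C)}.
\end{Prop}
\begin{proof}
We use Proposition~\ref{Fibers} again. Let $P$ be a smooth point of a fiber $F$, and take $C\in|\cO_F(1)|$ through $P$. The pair $(F,C)$ is lc at $P$ by Lemma~\ref{SingX}(i). Any other integral curve $B\subset F$ satisfies
\[
\mult_PB\leqslant C\cdot B=-K_F\cdot B=:\deg B.
\]
An effective $D\sim_\QQ-K_F$ is a convex combination of $C$ and such divisors $\frac1{\deg B}B$. So (F1) and (F2) give (L). If $D$ does not contain $C$, then $\mult_PD\leqslant1$, and (F1) gives (M).

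Let $P$ be a singular point of $F$, so that $(x,y)\neq0$ at $P$. Consider the curves $\Gamma=\{z=q(x,y)\}\subset F$ through $P$, where $q$ is a quadratic form. They have no fixed component, and $-K_F\cdot\Gamma=2$. Since the equation of $F$ vanishes to order at least $2$ at $P$, we have $\mult_P\Gamma\geqslant2$. This proves (S).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TechTh}(ii)]
By Lemma~\ref{KX} and Proposition~\ref{CX}, we can apply Proposition~\ref{NF}(ii).
\end{proof}

\section{Varieties with no Fano type model}

\begin{proof}[Proof of Theorem~\ref{MainTh}]
Let $U$ be $V$ or $X$. A general fiber of $U\to\PP^1$ is a smooth Fano variety, hence rationally connected \cite{KMM}. A fibration with rationally connected base and general fiber has rationally connected total space \cite[Corollary~1.3]{GHS}. So $U$ is rationally connected.

Suppose that $U$ is birational to a normal projective variety $Y$ carrying an effective $\QQ$-divisor $\Delta$ with $-(K_Y+\Delta)$ ample. In the notation of Proposition~\ref{NF},
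\[
-K_U=\varphi_*\widetilde\Delta+\varphi_*\psi^*\bigl(-(K_Y+\Delta)\bigr).
\]
The first summand is effective by Proposition~\ref{NF}(i). The second is $\QQ$-linearly equivalent to an effective divisor. This is a contradiction, since $-K_U$ is not pseudo-effective.
\end{proof}

As $\dim X=3$ and $\dim V=M+1$, Question~\ref{Q1} has a negative answer in every dimension $\geqslant3$.

\begin{Remark}
The last proof uses no assumption on the singularities of $(Y,\Delta)$, and it works whenever $-(K_Y+\Delta)$ is $\QQ$-Cartier and pseudo-effective. In particular, $V$ and $X$ have no birational model $Y$ with $K_Y+\Delta\equiv0$ for an effective $\QQ$-divisor $\Delta$. Koll\'ar \cite{Ko17} observed this property of Krylov's examples using the minimal model program.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

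\bibitem{CG} P.~Cascini, Y.~Gongyo, \emph{On the anti-canonical ring and varieties of Fano type}, Saitama Math. J. \textbf{30} (2013), 27--38.

\bibitem{Ch01} I.~Cheltsov, \emph{Log canonical thresholds on hypersurfaces}, Sb. Math. \textbf{192} (2001), 1241--1257.

\bibitem{Ch09} I.~Cheltsov, \emph{On singular cubic surfaces}, Asian J. Math. \textbf{13} (2009), 191--214.

\bibitem{Co95} A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem{Co00} A.~Corti, \emph{Singularities of linear systems and $3$-fold birational geometry}, in: Explicit birational geometry of $3$-folds, Cambridge Univ. Press, 2000, 259--312.

\bibitem{FM} C.~Fontanari, D.~Martinelli, \emph{A remark on rationally connected varieties and Mori dream spaces}, arXiv:1706.05200.

\bibitem{GHS} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

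\bibitem{Ko97} J.~Koll\'ar, \emph{Singularities of pairs}, in: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part~1, 1997, 221--287.

\bibitem{Ko17} J.~Koll\'ar, \emph{Conic bundles that are not birational to numerical Calabi--Yau pairs}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), Article~1.

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{Kr} I.~Krylov, \emph{Rationally connected non-Fano type varieties}, Eur. J. Math. \textbf{4} (2018), doi:10.1007/s40879-017-0201-1; arXiv:1406.3752.

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Pu02} A.~Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math. \textbf{66} (2002), 1243--1269.

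\bibitem{Pu05} A.~Pukhlikov, \emph{Birational geometry of Fano direct products}, Izv. Math. \textbf{69} (2005), 1225--1255; arXiv:math/0405011.

\bibitem{Pu15} A.~Pukhlikov, \emph{Birationally rigid Fano fibre spaces. II}, Izv. Math. \textbf{79} (2015), 809--837; arXiv:1407.0687.

\bibitem{Ra} S.~Rams, \emph{Defect and Hodge numbers of hypersurfaces}, Adv. Geom. \textbf{8} (2008), 257--288.

\bibitem{Zh} Q.~Zhang, \emph{Rational connectedness of log $\QQ$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
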